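\documentclass[11pt,reqno]{amsart}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hh}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WW}{\mathcal W}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title[The sharp range of $\tau$ for surgery]
{The sharp range of $\tau$-bi-Ricci conditions for mean curvature flow
with surgery in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
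\subjclass[2020]{53E10, 53C42, 53C21}
\keywords{mean curvature flow, hyperbolic space, bi-Ricci curvature,
surgery, cylindrical singularities}

\begin{abstract}
Let $n\geq3$ and $\tau\in\R$. We prove that all closed connected immersed
hypersurfaces of $\Hh^{n+1}$ with nonnegative $\tau$-bi-Ricci curvature admit
a terminating mean curvature flow with neck surgery if and only if
$\tau\leq2$ or $\tau\geq2n-6$. Luo, Wei and Zhou obtained such a flow for
positive curvature and $0\leq\tau\leq2$. For $2<\tau<2n-6$ we construct
positively curved examples which become singular before any neck appears,
although the topological classification remains true for every $\tau$. We
also determine, for every $\tau$, exactly which cylinders occur as
singularities of the level set flow. Finally, we show that the inequalities
$H>n$ and $(\lambda_1+\lambda_2)(\lambda_3+\dots+\lambda_n)>2(n-2)$ define the
largest convex curvature condition under which neck surgery is always possible.
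\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A hypersurface can be decomposed by mean curvature flow with neck surgery when
its regions of high curvature consist of necks, caps and small convex
components. In Euclidean space two-convexity guarantees this structure, by the
work of Huisken and Sinestrari \cite{HS} and of Haslhofer and Kleiner
\cite{HKsurg}. Ambient curvature may destroy two-convexity. Brendle and Huisken
\cite{BH} avoided this difficulty by changing the speed of the flow, while
Langford and Nguyen \cite{LN} kept the speed and imposed a quadratic pinching
condition in the sphere. For Euclidean flows with more general cylindrical
singularities, see Sz\'ekelyhidi \cite{Sz} and Bamler, Schulze and Wang
\cite{BSW}.

In hyperbolic space, Andrews and Chen \cite{AC} showed that closed embedded
hypersurfaces of positive Ricci curvature contract to round points. The work
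closest to ours is that of Luo, Wei and Zhou \cite{LWZ}. For orthonormal
tangent vectors $v,w$ they consider
\[
 \operatorname{BiRic}_\tau(v,w)
 =\Ric(v,v)+\Ric(w,w)-\tau\operatorname{Sec}(v\wedge w),
\]
which for $\tau=1$ is the bi-Ricci curvature of Shen and Ye \cite{SY}. Their
main theorem concerns closed connected immersions $M^n\to\Hh^{n+1}$ with
$n\geq3$, $0\leq\tau\leq2$ and $\operatorname{BiRic}_\tau>0$. It gives a
terminating flow with finitely many surgeries, which is embedded if the initial
hypersurface is. It also shows that $M$ is diffeomorphic to one of the manifolds
\[
 N_0=\Sph^n,\qquad
 N_g=\mathop{\#}_{j=1}^g(\Sph^{n-1}\times\Sph^1),\quad g\geq1.
\]
Their restriction on $\tau$ comes from the proof that the condition is
preserved. Here we find the exact set of $\tau$ for which each conclusion holds.

\subsection{Main results}

Throughout, $n\geq3$ and $X_0:M^n\to\Hh^{n+1}$ is a smooth closed connected
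immersion. Its Weingarten map is $A$, its principal curvatures are
$\lambda_1\leq\dots\leq\lambda_n$, and it evolves by $\partial_tX=-H\nu$.

An \emph{$\eps$-neck of radius $r$} is a piece of hypersurface which, in normal
coordinates at its center and after dilation by $1/r$, is $\eps$-close in $C^2$
to a round cylinder $\Sph^{n-1}\times(-10,10)$. In a flow with surgery, necks
are replaced by standard caps, and components diffeomorphic to $N_0$ or $N_1$
may be discarded \cite[Definition~5.1]{LWZ}. The flow terminates when nothing
is left. We say that $X_0$ \emph{admits mean curvature flow with surgery} if
for every $\eps>0$ there is a terminating flow from $X_0$, with finitely many
surgery times, in which only $\eps$-necks of radius at most $\eps$ are cut and
$H\geq1/\eps$ on the discarded components. The constructions in
\cite[Section~8]{HS} and \cite[Section~6]{LWZ} have this property. There the
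neck quality is prescribed, the surgery radius is $(n-1)/H_1$ for an
arbitrarily large threshold $H_1$, and the mean curvature of a discarded
component is at least a fixed multiple of $H_1$.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $\tau\in\R$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $\tau\leq2$ or $\tau\geq2n-6$, then every $X_0$ with
$\operatorname{BiRic}_\tau\geq0$ admits mean curvature flow with surgery. The
flow can be chosen embedded if $X_0$ is embedded. If $\tau\geq2n-4$, the smooth
flow contracts to a round point.
\item There is $\eps_0(n)>0$ with the following property. If $2<\tau<2n-6$ and
$g\geq0$, there is an embedding of $N_g$ with $\operatorname{BiRic}_\tau>0$
whose flow contains no $\eps_0$-neck, of any radius, before its first singular
time. For $g\geq2$ nothing can be cut or discarded, so this embedding does not
admit mean curvature flow with surgery.
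\item For every $\tau$, if $\operatorname{BiRic}_\tau\geq0$ then $M\cong N_g$
for some $g\geq0$, and if $X_0$ is embedded it bounds a one-handlebody. When
$\tau<2n-4$, every $N_g$ has an embedding with $\operatorname{BiRic}_\tau>0$.
\end{enumerate}
\end{theorem}

Thus every real $\tau$ is allowed in dimensions three and four, while for
$n\geq5$ the surgery theorem fails precisely on one open interval.

The next theorem describes the singularities for all $\tau$, including this
interval. Call $X_0$ \emph{Alexandrov immersed} if it extends to an immersion
of a compact manifold $\Omega$ with boundary $M$. If $H>0$, the flow then has a
canonical continuation in $\Omega$ up to extinction, the level set flow.
Embeddings are Alexandrov immersed. So are all immersions with $n\geq4$ and
$\operatorname{BiRic}_\tau\geq0$, as explained in Section~\ref{sec:topology}.
A singularity has \emph{type $k$} if its tangent flows are shrinking cylinders
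$\CC_k=\Sph^{n-k}\times\R^k$. Put
\[
 J_1=(-\infty,2n-4),\qquad J_k=(2k-2,\ 2n-2k-2)\quad(2\leq k\leq n-1).
\]
These intervals decrease with $k$, and they are empty for $k\geq n/2$.

\begin{theorem}\label{thm:types}
Let $\tau\in\R$ and $1\leq k\leq n-1$. If $\tau\notin J_k$, the level set flow
of an Alexandrov immersed hypersurface with $\operatorname{BiRic}_\tau\geq0$
has no singularity of type $k$ at any time. If $\tau\in J_k$, some embedded
hypersurface with $\operatorname{BiRic}_\tau>0$ develops a singularity of
type $k$.
\end{theorem}

Both theorems rest on the regions
\begin{equation}\label{eq:Wk}
 \WW_k=\bigl\{A:\ H>n,\quad
 (\lambda_1+\dots+\lambda_k)(\lambda_{k+1}+\dots+\lambda_n)>k(n-k)\bigr\}.
\end{equation}
They are optimal in a class much larger than the bi-Ricci family. By a
\emph{convex condition} we mean an open, convex, $O(n)$-invariant set $\KK$ of
symmetric matrices such that $A+B\in\KK$ whenever $A\in\KK$ and $B\geq0$.

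\begin{theorem}\label{thm:convex}
Each $\WW_k$, $1\leq k\leq n-1$, is a convex condition. Let $\KK$ be any convex
condition.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item All two-sided $X_0$ with $A\in\KK$ admit mean curvature flow with surgery
if and only if $\KK\subset\WW_2$.
\item If $\KK\subset\WW_k$, Alexandrov immersed hypersurfaces with $A\in\KK$
develop only singularities of type less than $k$. Otherwise, some strictly
convex embedded hypersurface with $A\in\KK$ develops a singularity of type $k$.
\end{enumerate}
\end{theorem}

The condition $\WW_1$ is positive Ricci curvature, so the hypothesis of Andrews
and Chen is the weakest convex condition that forces a round point. For
$n\geq4$, $\WW_2$ is positive $2$-bi-Ricci curvature. For $n=3$ it asks only
that $H>3$ and that the Ricci curvature in the direction of $\lambda_3$ be
positive. This allows negative scalar curvature, which every hypothesis in
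\cite{LWZ} excludes.

Our negative results concern surgery along necks. They do not rule out a
surgery along $\CC_k$, $k\geq2$, in the spirit of \cite{Sz}, and we do not
construct one.

\subsection{Outline of the proof}

First, the boundary of $\WW_k$ passes through the Weingarten maps of tubes
about a totally geodesic $\Hh^k$. Comparing $A$ with the tube of the same mean
curvature gives a linear differential inequality, which shows that $\WW_k$ is
preserved. An averaging argument shows that $\operatorname{BiRic}_\tau\geq0$
implies $A\in\overline{\WW_k}$ when $\tau\notin J_k$. We never need the
$\tau$-bi-Ricci condition itself to be preserved.

Second, we obtain surgery in $\overline{\WW_2}$ from the construction of
\cite{LWZ}. For $n\geq4$ their theorem applies after a short time. For $n=3$ we
replace the steps of their proof that use the pinching condition. A blow-up
argument of the kind introduced by White \cite{Wnature} carries our inequality
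through the singularities of the level set flow.

Third, if a curvature condition contains a tube about $\Hh^k$, we make a dent in
the tube and close it up far away. Explicit barriers show that the dent pinches
off in a singularity of type $k$. For $k=2$, symmetry and pseudolocality exclude
necks. Forcing a singularity by symmetry and barriers is a familiar method; see
\cite{Di} for recent symmetric examples with bubble-sheet singularities.

Finally, the topology in the exceptional interval needs no flow. We observe
that $\lambda_2>0$ for every $\tau$, and apply a filling theorem of Gromov
\cite{Gr} and Morse theory.

\subsection{Organization of the paper}

Section~\ref{sec:regions} studies the regions $\WW_k$. Sections
\ref{sec:surgery} and~\ref{sec:levelset} treat the flow with surgery and the
level set flow. The examples are constructed in Section~\ref{sec:examples}, and
their necks are excluded in Section~\ref{sec:necks}. Section~\ref{sec:topology}
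contains the topological results and assembles the proofs.

\section{Preservation of the regions \texorpdfstring{$\WW_k$}{Wk}}
\label{sec:regions}

Whenever $1\leq k\leq n-1$ is fixed, we write $m=n-k$.

\subsection{Hypersurfaces and tubes}

In a principal frame put $K_{ij}=\lambda_i\lambda_j-1$ and
$\Ric_i=\sum_{j\ne i}K_{ij}$. For $i\ne j$ define
\begin{equation}\label{eq:P}
\begin{gathered}
 P_{ij}=\Ric_i+\Ric_j-\tau K_{ij}=\Phi_{ij}-(2n-2-\tau),\\
 \Phi_{ij}=(2-\tau)\lambda_i\lambda_j
   +(\lambda_i+\lambda_j)\sum_{l\ne i,j}\lambda_l .
\end{gathered}
\end{equation}
The identity
$\operatorname{BiRic}_\tau(v,w)=\sum_{i<j}P_{ij}(v_iw_j-v_jw_i)^2$ of
\cite[Lemma~2.1]{LWZ} holds for all real $\tau$. So
$\operatorname{BiRic}_\tau$ is positive, or nonnegative, exactly when all the
$P_{ij}$ are. Along the flow,
\begin{equation}\label{eq:evol}
 (\nabla_t-\Delta)A=(|A|^2+n)A-2H\Id,\qquad
 (\partial_t-\Delta)H=(|A|^2-n)H,
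\end{equation}
where $\nabla_t$ is the metric time connection \cite[Section~2.1]{LWZ}. At a
point of $M$ farthest from a fixed point of $\Hh^{n+1}$, all principal
curvatures exceed $1$ for the normal with $H>0$. We call it a
\emph{farthest point}.

We use the hyperboloid model with coordinates
$(x_0,x',y)\in\R\times\R^k\times\R^{m+1}$ and base point $o=(1,0,0)$. The group
$O(m+1)$ acts on $y$ and fixes $\Hh^k=\{y=0\}$. Let $\pi$ be the nearest point
projection to $\Hh^k$ and let $r$ be the distance to $\Hh^k$. Then
$|y|=\sinh r$ and
\begin{equation}\label{eq:fermi}
 \bar g=dr^2+\cosh^2r\,g_{\Hh^k}+\sinh^2r\,g_{\Sph^m}.
\end{equation}
The tube $\{r=\rho\}$ has Weingarten map
\[
 A_\xi=\operatorname{diag}(\underbrace{\xi,\dots,\xi}_{k},
 \underbrace{\xi^{-1},\dots,\xi^{-1}}_{m}),\qquad \xi=\tanh\rho\in(0,1).
\]
Every linear function $\varphi$ of the coordinates satisfies
$\bar\nabla^2\varphi=\varphi\bar g$. In particular,
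\begin{equation}\label{eq:hessy}
 \bar\nabla^2|y|^2=2|y|^2\bar g+2\,dy^2,\qquad
 dy^2=\cosh^2r\,dr^2+\sinh^2r\,g_{\Sph^m}.
\end{equation}
The form $dy^2$ has eigenvalues $\cosh^2r$, $1$ and $0$, with multiplicities
$1$, $m$ and $k$.

\subsection{The invariant regions}

Set $\Lambda_k=\lambda_1+\dots+\lambda_k$ and
\[
 W_k=\Lambda_k(H-\Lambda_k)-km=\sum_{i\leq k<j}K_{ij}.
\]
This is a well-known eigenvalue of the Weitzenb\"ock curvature operator on
$k$-forms; see \cite{Sa,CO} for its use in vanishing theorems. For $H\geq n$
define
\[
 f(H)=\tfrac12\bigl(H-\sqrt{H^2-4km}\bigr),\qquad Z_k=\Lambda_k-f(H).
\]
The function $f$ is positive, decreasing and convex, and $f\leq k$. It is the
smaller root of $x(H-x)=km$. The number $kH/n$ lies between the two roots,
strictly if $H>n$, and $\Lambda_k\leq kH/n$. Hence
\begin{equation}\label{eq:WZ}
 \WW_k=\{H>n,\ Z_k>0\},\qquad
 \overline{\WW_k}=\{H\geq n,\ Z_k\geq0\}=\{H\geq n,\ W_k\geq0\}.
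\end{equation}
For $H>n$ put $\xi=f(H)/k$. This is the smaller root of $k\xi^2-H\xi+m$. The
polynomial is negative at $1$, and the product of its roots is $m/k$. Therefore
\begin{equation}\label{eq:xi}
 H=k\xi+m\xi^{-1}=\tr A_\xi,\qquad 0<\xi<\min\{1,m/k\}.
\end{equation}

\begin{lemma}[Maximality]\label{lem:maximal}
The set $\WW_k$ is a convex condition. A convex condition $\KK$ which contains
no $A_\xi$ with $0<\xi<1$ is contained in $\WW_k$.
\end{lemma}

\begin{proof}
The function $\Lambda_k$ is the minimum of the traces of $A$ on $k$-planes. So
it is concave and monotone, and the first assertion follows from \eqref{eq:WZ}.

Since $\KK$ is open and $A_\xi\to\Id$ as $\xi\to1$, we have $\Id\notin\KK$. Let
$A\in\KK$. Averaging over all permutations of the eigenvalues gives
$(H/n)\Id\in\KK$, so $H>n$ by monotonicity. Averaging the first $k$ and the
last $m$ eigenvalues separately gives a matrix $A'\in\KK$ with eigenvalues
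$\Lambda_k/k$ and $(H-\Lambda_k)/m$. If $\Lambda_k\leq f(H)$, the matrix $A_\xi$
in \eqref{eq:xi} lies on the segment from $A'$ to $(H/n)\Id$. This is excluded,
so $Z_k>0$.
\end{proof}

Let $\mathcal L=\partial_t-\Delta-2H^{-1}\langle\nabla H,\nabla\,\cdot\,\rangle$.

\begin{lemma}\label{lem:evolution}
Let $\beta\geq0$ and $G_\beta=e^{-2nt}Z_k/H-\beta e^{-4nt}$. Wherever the flow
is smooth and $H>n$, we have
\begin{equation}\label{eq:G}
 \mathcal LG_\beta\geq-b\,G_\beta,\qquad
 b=\frac{4km(1-\xi^2)}{m-k\xi^2}\in(0,4n),
\end{equation}
in the barrier sense.
\end{lemma}

\begin{proof}
At a given point choose a $k$-plane on which the trace of $A$ is least. Extend
it by parallel transport along radial geodesics and in time. The trace of $A$
on this plane field is a smooth upper barrier for $\Lambda_k$. By
\eqref{eq:evol} and the convexity of $f$,
\[
 (\partial_t-\Delta)Z_k\geq(|A|^2+n)Z_k+(f-Hf')|A|^2+n(f+Hf')-2kH .
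\]
From \eqref{eq:xi} we get $Hf'=-k\xi(m+k\xi^2)/(m-k\xi^2)$. Substitution gives
\[
 f-Hf'=\gamma:=\frac{2km\xi}{m-k\xi^2}>0,\qquad
 n(f+Hf')-2kH=-\gamma\,(k\xi^2+m\xi^{-2})=-\gamma|A_\xi|^2 .
\]
In an ordered principal frame, the first $k$ diagonal entries of $A-A_\xi$ sum
to $Z_k$, and the others sum to $-Z_k$. Hence
\[
 |A|^2-|A_\xi|^2\geq2\langle A_\xi,A-A_\xi\rangle=-2(\xi^{-1}-\xi)Z_k .
\]
It follows that $(\partial_t-\Delta)Z_k\geq(|A|^2+n-b)Z_k$, whatever the sign
of $Z_k$. By \eqref{eq:evol}, this gives
$\mathcal L(Z_k/H)\geq(2n-b)Z_k/H$. Since $k\xi<m$, we have
$m-k\xi^2>m(1-\xi)$, and so $b<4k(1+\xi)<4n$. Finally,
\[
 \mathcal LG_\beta\geq-bG_\beta+(4n-b)\beta e^{-4nt}\geq-bG_\beta .\qedhere
\]
\end{proof}

\begin{theorem}[Preservation]\label{thm:preserve}
If $A\in\overline{\WW_k}$ on $M_0$, then $A\in\WW_k$ at all positive times of
the smooth flow. For each $\beta>0$, the inequality $Z_k\geq\beta e^{-2nt}H$ is
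preserved.
\end{theorem}

\begin{proof}
We have $(\partial_t-\Delta)(H-n)\geq n^{-1}H(H+n)(H-n)$, and $H>n$ at a
farthest point of $M_0$. The strong maximum principle gives $H>n$ for $t>0$.
By \eqref{eq:G}, the continuous function $G_\beta$ cannot attain a new negative
minimum. This proves the last assertion, and for $\beta=0$ it gives
$Z_k\geq0$. At a farthest point of $M_0$ we have $\Lambda_k>k\geq f(H)$. The
strong maximum principle applied to $G_0$ now gives $Z_k>0$ for $t>0$.
\end{proof}

\subsection{Consequences of the \texorpdfstring{$\tau$}{tau}-bi-Ricci condition}

\begin{proposition}\label{prop:algebra}
Let $\tau\in\R$ and suppose that $\operatorname{BiRic}_\tau\geq0$ on $M$. Then
$\Scal\geq0$, and there is a global normal with $H\geq n$. For this normal,
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $A\in\overline{\WW_k}$ for every $k$ with $\tau\notin J_k$;
\item $\lambda_2>0$ everywhere.
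\end{enumerate}
\end{proposition}

\begin{proof}
We have $\sum_{i<j}P_{ij}=(n-1-\tau/2)\Scal$, and $\Scal>0$ at a farthest
point. Thus $\tau\leq2n-2$, and $\Scal\geq0$ if $\tau<2n-2$. If $\tau=2n-2$,
all $P_{ij}$ vanish, and summing over $j\ne i$ gives $n\Ric_i=\Scal$. The
metric is then Einstein, so $\Scal$ is a positive constant. In all cases,
$\Scal=H^2-|A|^2-n(n-1)$ and $|A|^2\geq H^2/n$ give $H^2\geq n^2$. The mean
curvature vector therefore determines the required normal.

(i) Suppose that $W_k<0$ somewhere. Since $W_k>0$ at a farthest point and $M$ is
connected, there is a point where $-km<W_k<0$. As
$H-\Lambda_k\geq mH/n\geq m$, we have $0<\Lambda_k<k$ there. Consequently
\begin{align*}
 S_-&:=\sum_{i<j\leq k}K_{ij}
   \leq\binom k2\Bigl(\frac{\Lambda_k^2}{k^2}-1\Bigr)\leq0,\\
 S_+&:=\sum_{k<i<j}K_{ij}=\tfrac12\Scal-W_k-S_->0 .
\end{align*}
In particular $m\geq2$. Summing \eqref{eq:P} within each group of indices gives
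\begin{align*}
 \sum_{i<j\leq k}P_{ij}&=(k-1)W_k+(2k-2-\tau)S_-,\\
 \sum_{k<i<j}P_{ij}&=(m-1)W_k+(2m-2-\tau)S_+ .
\end{align*}
The first sum is negative if $k\geq2$ and $\tau\leq2k-2$. The second is
negative if $\tau\geq2m-2$. One of these cases holds when $\tau\notin J_k$,
which is a contradiction. Now apply \eqref{eq:WZ}.

(ii) If $\tau=2n-2$, part (i) with $k=1$ gives $\lambda_1\geq f(H)>0$. Let
$\tau<2n-2$. If (ii) fails, connectedness gives a point with
$\lambda_1\leq\lambda_2=0$. At this point
$P_{12}=\lambda_1(H-\lambda_1)-(2n-2-\tau)<0$, a contradiction.
\end{proof}

\section{Existence of a terminating flow with surgery}\label{sec:surgery}

\begin{theorem}\label{thm:surgery}
If $A\in\overline{\WW_2}$ on $M_0$, then $X_0$ admits mean curvature flow with
surgery, and $M\cong N_g$ for some $g\geq0$. The flow can be chosen embedded if
$X_0$ is embedded.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:preserve}, after flowing for a short time we may assume that
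$A\in\WW_2$.

Let $n\geq4$. For $i\ne j$ put $x=\lambda_i+\lambda_j$. Since $\lambda_2>0$,
both $x$ and $H-x$ are at least $\Lambda_2>f(H)$. So $x$ lies strictly between
the roots $f(H)$ and $H-f(H)$, and $x(H-x)>2(n-2)$. By \eqref{eq:P} this says
that $\operatorname{BiRic}_2>0$. The result is then
\cite[Theorems~1.1 and~6.2]{LWZ}.

Let $n=3$. The surgery class of \cite[Definition~2.5]{LWZ} consists of a
pinching inequality, a bound $H-n\geq\alpha_2R^{-1}$ with $R\leq1$, and an area
bound. We keep the last two and replace the first by
\begin{equation}\label{eq:class}
 Z_2\geq\beta e^{-6t}H,
\end{equation}
which holds initially for all small $\beta>0$. In \cite{LWZ} the pinching
inequality enters the construction through four statements: its preservation by
the smooth flow (Theorem~2.4), uniform two-convexity (Proposition~2.6),
coercivity of the Simons commutator (Lemma~3.2), and its preservation by the
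standard replacement (Lemmas~5.2 and~5.3). The other arguments use only their
conclusions. We verify these four statements for \eqref{eq:class}.

\smallskip
\textbf{Step 1. Smooth preservation and two-convexity.}
Theorem~\ref{thm:preserve} preserves \eqref{eq:class} on smooth time intervals.
The bound $t\leq\frac32\alpha_2^{-2}$ of \cite[Lemmas~2.7 and~5.5]{LWZ} uses
only the lower bound for $H$. So \eqref{eq:class} gives $Z_2\geq\beta'H$ with
$\beta'=\beta\exp(-9\alpha_2^{-2})$. In particular
$\lambda_1+\lambda_2\geq\beta'H$.

\smallskip
\textbf{Step 2. Coercivity.}
Rescale the ambient curvature to $-\kappa^2$. Put $\mu_i=\lambda_i/H$ and
$\varsigma=\kappa/H\in[0,1/3]$. The inequality $Z_2\geq\beta'H$ becomes
\begin{equation}\label{eq:normalized}
 \mu_1+\mu_2\geq\beta'+\tfrac12\bigl(1-\sqrt{1-8\varsigma^2}\bigr).
\end{equation}
For each $\eta>0$ we need a positive lower bound for
\[
 \sum_{i,j}(\mu_i-\mu_j)^2(\mu_i\mu_j-\varsigma^2)^2
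\]
on the set where \eqref{eq:normalized} holds and $|\mu|^2\geq\frac12+\eta$.
This set is compact, so it suffices to exclude a zero.

At a zero, any two distinct entries of $\mu$ have product $\varsigma^2$. The
entries are not all equal and their sum is one. So they take exactly two
values $\mu_+>\mu_-\geq0$, with $\mu_+\mu_-=\varsigma^2$. The vector
$(\mu_-,\mu_+,\mu_+)$ has $|\mu|^2\leq\frac12$. Hence
$\mu=(\mu_-,\mu_-,\mu_+)$. The inequality $9\varsigma^2\leq(2\mu_-+\mu_+)^2$
reads $(\mu_+-\mu_-)(\mu_+-4\mu_-)\geq0$, so $\mu_+\geq4\mu_-$. Therefore
$\sqrt{1-8\varsigma^2}=\mu_+-2\mu_-$. Now \eqref{eq:normalized} gives
$2\mu_-\geq\beta'+2\mu_-$, which is false.

\smallskip
\textbf{Step 3. The standard replacement.}
Take $\tau=1$. On the unit cylinder, with curvatures $(0,1,1)$, we have
$\Phi_{ij}=1$ and $H|\lambda_p-\lambda_q|\leq2$. Every sufficiently thin and
accurate neck therefore satisfies $P_{ij}\geq\frac14H|\lambda_p-\lambda_q|$.
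The replacement estimates in \cite[Lemmas~5.2 and~5.3]{LWZ} assume pinching
only on the neck, so they all apply with $\tau=1$. In particular, area does not
increase and $\min H$ does not decrease. On the changed part of a neck of
radius $r$ they give
\[
 P_{ij}\geq\alpha_0^*H|\lambda_p-\lambda_q|,\qquad H\geq c/r,
\]
with fixed positive constants. The pointwise argument of
\cite[Proposition~2.6]{LWZ} yields $\Lambda_2\geq2\beta_0H$ there, for a fixed
$\beta_0>0$. Since $f\leq2$, we obtain $Z_2\geq\beta_0H$ on the changed part
when $r$ is small. If we choose $\beta\leq\beta_0$ at the outset, every
replacement preserves \eqref{eq:class}.

\smallskip
The estimates, the construction and the topological reconstruction in
\cite[Sections~3--7]{LWZ} therefore apply to the new class.
\end{proof}

\section{Singularities of the level set flow}\label{sec:levelset}

Let $\Omega$ be a compact $(n+1)$-manifold immersed in $\Hh^{n+1}$, with the
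pulled-back metric and with $H>0$ on $M_0=\partial\Omega$. Its level set flow
is $M_t=\{u=t\}$, where the arrival time $u$ is continuous. At regular points
$u$ is smooth and $|\bar\nabla u|=1/H$. We use the following results of White
\cite{Wsize,Wnature,Wsub} and Haslhofer--Kleiner \cite{HKmean}. They hold in
Riemannian manifolds of every dimension by Haslhofer--Hershkovits \cite{HH}.

\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=*]
\item Every tangent flow at a singular point is a multiplicity-one $\CC_j$ with
$0\leq j\leq n-1$. At negative times the convergence is smooth, and the domains
$\{u\geq t\}$ converge to the solid cylinders.
\item If regular points $x_i$ converge to a singular point $x$, then
$H(x_i)\to\infty$. After rescaling by $H(x_i)$ about $(x_i,u(x_i))$, a
subsequence converges smoothly for $t\leq0$ to a convex ancient Euclidean flow
with $H>0$. Its tangent flow at $-\infty$ is some $\CC_j$, whose Gaussian
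density is at most the density at $x$.
\end{enumerate}
The density of $\CC_j$ is strictly increasing in $j$ \cite{St}. So the type of
a singular point is well defined and upper semicontinuous, and the index $j$ in
(L2) is at most the type of $x$.

We also use the usual barrier principle. For a smooth function $F(x,t)$ and a
hyperplane $V$, write $\Box_VF=\partial_tF-\tr_V\bar\nabla^2F$.

\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=*,start=3]
\item If $F(x,u(x))$ attains its maximum over $\{u\leq t_0\}$ at a point where
$u=t_0>0$, then $\Box_VF\geq0$ there for some $V\perp\bar\nabla F$.
\end{enumerate}
At a regular point take $V=TM_{t_0}$. At a singular point, expand $F$ along a
tangent flow with slice $\Sigma=\Sph^l(\sqrt{2l})\times\R^{n-l}$ at time $-1$.
This gives $\bar\nabla F=0$ and $\frac12\bar\nabla^2F(z,z)\leq\partial_tF$ for
$z\in\Sigma$, so any tangent plane of $\Sigma$ will do.

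It follows from (L3), applied to $F-\eps t$, that $\max_{M_t}F\leq\max_{M_0}F$
if $\Box_VF\leq0$ for all $V$. For $c_p=\cosh d(p,\cdot)$ we have
$\Box_V(e^{nt}c_p)=0$. Thus the flow becomes extinct in finite time.

\subsection{Excluding singularities}

\begin{proposition}\label{prop:exclude}
If $A\in\overline{\WW_k}$ on $M_0$, every singularity has type less than $k$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:preserve} we may assume that $H>n$ and $Z_k\geq\beta H$ on
$M_0$, where $0<\beta\leq1/n$. Since $H$ tends to infinity at the singular set,
the maximum principle for $H$ applies on the regular set. It gives $H>n$ there.

Suppose there is a singularity of type at least $k$. By upper semicontinuity
there is a first time $T^*$ at which one occurs. Fix $T'<T^*$. We claim that
$G_\beta\geq0$ at all regular points with $u\leq T'$.

If not, take a minimizing sequence $x_i$. By \eqref{eq:G}, a negative infimum
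is not attained at a regular point. So we may assume that $x_i$ converges to a
singular point, whose type is less than $k$. Consider the limit flow in (L2).
Since $f$ is bounded, $f(H)/H$ tends to zero under the rescaling. Hence
$\Lambda_k/H$ attains its minimum over $t\leq0$ at the base point of the limit,
and this minimum $c$ is less than $\beta$.

On a Euclidean flow $\mathcal L(\Lambda_k/H)\geq0$ in the barrier sense. The
strong maximum principle gives $\Lambda_k/H\equiv c$ for $t\leq0$. The tangent
flow at $-\infty$ is some $\CC_j$ with $j<k$, so
\[
 c=\frac{k-j}{n-j}\geq\frac1n\geq\beta .
\]
This contradiction proves the claim.

Thus $\Lambda_k\geq\beta e^{-2nT^*}H$ at all regular points before time $T^*$.
This contradicts (L1), because $\Lambda_k=0$ on $\CC_j$ for $j\geq k$.
\end{proof}

\subsection{Forcing singularities}

In this subsection $\Omega\subset\Hh^{n+1}$ is embedded. We write $B_L$ for the
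closed ball of radius $L$ about $o$ in $\Hh^k$.

\begin{lemma}\label{lem:force}
Suppose that $\Omega$ is $O(m+1)$-invariant, that
$B_L\subset\operatorname{int}\Omega$, and that $u(o)<\min_{\partial B_L}u$.
Then there is a singularity of type $k$ at a time at most $u(o)$.
\end{lemma}

\begin{proof}
The restriction of $u$ to $B_L$ has a minimum at an interior point $p$. If $p$
were regular, symmetry would make $\bar\nabla u(p)\ne0$ tangent to $\Hh^k$,
which is impossible at a minimum. So $p$ is singular. At negative times, the
solid cylinders of a tangent flow at $p$ contain $T_p\Hh^k$. Their axis is thus
a proper $O(m+1)$-invariant subspace containing $T_p\Hh^k$. It must equal
$T_p\Hh^k$.
\end{proof}

Put $q(t)=\frac mn(e^{2nt}-1)$. The tube $|y|^2=a$ disappears when $q(t)=a$.
The next lemma localizes this fact.

\begin{lemma}[Tube barriers]\label{lem:barriers}
Let $p\in\Omega\cap\Hh^k$.
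\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $|y|^2\leq a+\eps c_p$ on $M_0$, then $q(u(p))\leq a+\eps e^{nu(p)}$.
\item Let $0<q(T')<a$, and let $\eps>0$ be small in terms of $n,k,a,T'$. If
$\{|y|^2+\eps c_p\leq a\}\subset\operatorname{int}\Omega$, then $u(p)>T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=e^{2nt}|y|^2+q(t)$. For a hyperplane $V$ with unit normal $\nu$, put
$E=\cosh^2r-|dy(\nu)|^2$. By \eqref{eq:hessy},
\begin{equation}\label{eq:boxv}
 \Box_Vv=-2e^{2nt}E,\qquad 0\leq E\leq1+|y|^2,\qquad
 4|y|^2E\leq\bigl|\nabla^V|y|^2\bigr|^2,
\end{equation}
where $\nabla^V$ is the projection of the gradient to $V$.

(i) The function $F=v-\eps e^{nt}c_p$ satisfies $\Box_VF\leq0$ for all $V$, and
$F\leq a$ on $M_0$. Hence $F(p,u(p))\leq a$.

(ii) Set $a_1=a-q(T')$, and define
\[
 C=n+1+\frac{2e^{2nT'}(1+2a)}{a_1},\qquad z=\eps e^{Ct}c_p,\qquad F=v+z-a .
\]
Then $F>0$ on $M_0$. Suppose that $F$ has a first zero on $M_t$ for some
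$t\leq T'$. Applying (L3) to $-F$, we find $V$ with $\nabla^VF=0$ and
$\Box_VF\leq0$ at that point. There we have
\[
 a_1\leq e^{2nt}|y|^2+z\leq a,\qquad
 e^{2nt}\bigl|\nabla^V|y|^2\bigr|=|\nabla^Vz|\leq z .
\]
So \eqref{eq:boxv} gives
\[
 a_1E\leq(e^{2nt}|y|^2+z)E\leq\tfrac14z^2+(1+a)z\leq(1+2a)z .
\]
Therefore $\Box_VF=-2e^{2nt}E+(C-n)z\geq z>0$, a contradiction. Thus $F>0$ on
$M_t$ for all $t\leq T'$. If $\eps e^{CT'}<a_1$, then $F(p,t)<0$ for these $t$,
and hence $u(p)>T'$.
\end{proof}

\section{Construction of the examples}\label{sec:examples}

Fix a smooth function $\zeta:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and
$0$ on $[2,\infty)$. Let $d$ be the distance from $o$ in $\Hh^k$. Functions on
$\Hh^k$ are extended to $\Hh^{n+1}$ by composition with $\pi$.

\subsection{Dented ellipsoids}

\begin{proposition}\label{prop:ellipsoid}
Suppose that a convex condition $\KK$ contains $A_\xi$ for some $\xi\in(0,1)$.
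Then there is a strictly convex, $O(k)\times O(m+1)$-invariant embedded sphere
with $A\in\KK$ which satisfies the hypotheses of Lemma~\ref{lem:force}.
\end{proposition}

\begin{proof}
We may intersect $\KK$ with the cone of positive definite matrices. Define
$a>0$ by $\xi^2=a/(1+a)$.

We first show that the ellipsoid $Q:=|y|^2+\mu|x'|^2=a$ has $A\in\KK$ for every
$0<\mu\leq1$. On this ellipsoid,
\[
 \bar\nabla^2Q\geq2a\bar g+2\,dy^2,\qquad
 |\bar\nabla Q|^2=4(|y|^2+\mu^2|x'|^2)+4a^2\leq4a(1+a).
\]
So its second fundamental form is at least $(a\bar g+dy^2)/\sqrt{a(1+a)}$. By
\eqref{eq:hessy}, $dy^2\geq\bar g$ on an $m$-dimensional subspace of the
tangent space. The min-max principle gives $\lambda_1\geq\xi$ and
$\lambda_{k+1}\geq\xi^{-1}$. Hence $A\in\KK$ by monotonicity.

Now consider
\[
 \Omega=\bigl\{|y|^2+\eta\,\zeta(d-L)+\mu|x'|^2\leq a\bigr\}.
\]
The parameters are chosen in the following order.

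The $C^2$ norm of $\zeta(d-L)$ on $\Hh^k$ is bounded independently of
$L\geq1$. Since $\KK$ is open, we can fix $\eta\in(0,a)$, independent of $L$,
such that the hypersurface with $\mu=0$ has $A\in\KK$.

Choose $T'$ with $a-\eta<q(T')<a$. Choose $\eps<m/n$ so small that
Lemma~\ref{lem:barriers}(ii) applies and $q(T')-\eps e^{nT'}>a-\eta$. Choose $L$
with $\eps\cosh L\geq\eta$. Then $|y|^2\leq a-\eta+\eps c_o$ on $\Omega$. The
function $q(t)-\eps e^{nt}$ is increasing, so Lemma~\ref{lem:barriers}(i) will
give $u(o)<T'$.

Next choose $L'$ so large that $\zeta(d-L)$ vanishes on all the compact sets
$\{|y|^2+\eps c_p\leq a\}$ with $p\in\partial B_{L'}$. On these sets
$|y|^2\leq a-\eps$.

Finally choose $\mu>0$ so small that these sets and $B_{L'}$ lie in
$\operatorname{int}\Omega$, and that $A\in\KK$ on the compact part
$\{d\leq L+2\}$ of $\partial\Omega$. The rest of $\partial\Omega$ lies on the
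ellipsoid, so $A\in\KK$ everywhere. Lemma~\ref{lem:barriers} now gives
$u(o)<T'<\min_{\partial B_{L'}}u$.
\end{proof}

\subsection{Thin tubes with positive
\texorpdfstring{$\tau$}{tau}-bi-Ricci curvature}

For general $\tau$ we cannot rely on convexity or monotonicity, and we also
want to prescribe the topology. This requires a second construction.

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ and a number $\ell>0$ such that
$\chi(0)=0$, $\chi=1$ on $[\ell,\infty)$, and
\begin{equation}\label{eq:chi}
 \chi'>0,\qquad \ell^{-1}\chi'\leq-\chi''\leq2\qquad\text{on }[0,\ell).
\end{equation}
For instance, take $\ell$ large and $\chi'(\sigma)$ proportional to
$\exp(-\ell/(\ell-\sigma))$.

Let $\tau\in J_k$, so that $m\geq2$ and $\tau<2m-2$. Fix $\eta\in(0,\frac12]$,
with $2m\eta<\tau-2k+2$ if $k\geq2$. Let $0<\theta<(4n)^{-1/2}$, and put
$w=\theta^{\zeta(d/L)}$. For large $L$,
\begin{equation}\label{eq:w}
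 w(o)=\theta,\qquad w=1\text{ outside }B_{2L},\qquad
 |\nabla w|+|\nabla^2w|\leq\eta w .
\end{equation}
Let $D\subset\Hh^k$ be a smooth compact connected domain containing $B_{2L+3}$.
We take $D$ to be a ball if $k\ne2$, and a disc with $g$ holes if $k=2$. Let
$s$ be the distance to $\partial D$ in $D$. For small $\delta>0$ define
\begin{equation}\label{eq:thin}
 \Omega=\bigl\{x:\ \pi(x)\in D,\ \ |y|^2\leq\delta^2w^2\chi(s/\delta)\bigr\}.
\end{equation}
This is a smooth domain, diffeomorphic to the product of $D$ and an
$(m+1)$-ball with the corners rounded. For $k=2$, its boundary is
diffeomorphic to $N_g$.

\begin{proposition}\label{prop:thin}
For all sufficiently small $\delta$, the boundary of \eqref{eq:thin} has
positive $\tau$-bi-Ricci curvature. Its flow has a singularity of type $k$ at a
time at most $\theta^2\delta^2$.
\end{proposition}

\begin{proof}
The directions tangent to the $O(m+1)$-orbits are principal, with a common
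curvature $\lambda$. We call the other $k$ principal directions horizontal. In
this proof their curvatures $\lambda_1,\dots,\lambda_k$ are not ordered.
Constants may depend on all the data except $\delta$. The estimates are
uniform, so they extend by continuity to the rim $\{s=0\}$.

\smallskip
\textbf{Step 1. Pairs containing an orbit direction.}
On $\{s\geq\ell\delta\}$ the hypersurface is the graph $\sinh r=\delta w$. There
\begin{equation}\label{eq:graph}
 \lambda=\frac{1+O(\delta^2)}{\delta w},\qquad
 A|_{\mathrm{horizontal}}=\delta(w\Id-\nabla^2w)+O(\delta^2).
\end{equation}
On $\{s\leq\ell\delta\}$ we have $w=1$. After dilation by $1/\delta$, this part
converges smoothly to $\R^{k-1}\times\{(\sigma,y):|y|^2=\chi(\sigma)\}$, uniformly along
$\partial D$. With $S=(4\chi+\chi'^2)^{1/2}$, the limit has curvatures
\[
 0\quad(k-1\text{ times}),\qquad
 \hat\kappa=\frac{2\chi'^2-4\chi\chi''}{S^3},\qquad
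 \hat\lambda=\frac2S\quad(m\text{ times}).
\]
By \eqref{eq:chi}, $0\leq\hat\kappa\leq\hat\lambda$. Thus $\lambda\geq c/\delta$
on the whole hypersurface, and the curvature vector divided by $\lambda$ is
within $o(1)$ of a vector $(0,\dots,0,\alpha,1,\dots,1)$ with
$0\leq\alpha\leq1$. For pairs with entries $(0,1)$, $(\alpha,1)$ and $(1,1)$,
the values of $\Phi_{ij}$ on this vector are
\[
 m-1+\alpha,\qquad (1-\alpha)(m-1)+\alpha(2m-\tau),\qquad 2m-2-\tau+2\alpha .
\]
All three have positive lower bounds. By \eqref{eq:P}, the corresponding
$P_{ij}$ are at least $c\delta^{-2}$.

\smallskip
\textbf{Step 2. Horizontal pairs away from the rim.}
Horizontal pairs exist only if $k\geq2$. On $\{s\geq\ell\delta\}$, formulas
\eqref{eq:w} and \eqref{eq:graph} give $K_{ij}=-1+o(1)$ and
$|\lambda\lambda_i-1|\leq\eta+o(1)$ for distinct $i,j\leq k$. Therefore
\[
 P_{ij}\geq\tau-2(k-1)-2m\eta-o(1)>0 .
\]

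\smallskip
\textbf{Step 3. Horizontal pairs near the rim.}
Here the Euclidean limit gives no positive margin, so we use exact formulas. On
$\{0<s<\ell\delta\}$ write the outward normal as
\[
 \nu=\cos\phi\,\partial_r-\frac{\sin\phi}{\cosh r}\,\partial_s,\qquad
 \tan\phi=\frac{\chi'}{2\sqrt\chi\,(1+\delta^2\chi)},\qquad 0<\phi<\frac\pi2 .
\]
Let $\kappa_1,\dots,\kappa_{k-1}$ be the outward principal curvatures of the
level sets of $s$ in $\Hh^k$. By \eqref{eq:fermi}, we have
$\lambda=\cos\phi\coth r$ and $\lambda_i=\cos\phi\tanh r+e_i$, where
\[
 e_i=\frac{\kappa_i\sin\phi}{\cosh r}\quad(i<k),\qquad
 e_k=-\frac{\cos\phi}{\cosh r}\,\partial_s\phi
    =-\frac{\sin\phi\cos^2\phi}{\cosh r}\,\partial_s\log\tan\phi .
\]
Since $\chi'$ is bounded and $\tan^2\phi\leq\chi'^2/(4\chi)$, \eqref{eq:chi}
gives
\[
 -\partial_s\log\tan\phi
 \geq\frac1\delta\Bigl(-\frac{\chi''}{\chi'}+\frac{\chi'}{2\chi}\Bigr)
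 \geq\frac c\delta(1+\tan^2\phi).
\]
Hence $e_k\geq c\delta^{-1}\sin\phi$. For $i<k$ we have $|e_i|\leq C\sin\phi$.
If $k\geq3$, then $D$ is a ball, so also $e_i\geq c\sin\phi$.

Fix distinct $i,j\leq k$ and put $e=e_i+e_j$. For small $\delta$, both when
$k=2$ and when $k\geq3$, these bounds imply
\[
 e\geq c\sin\phi,\qquad |e_i|+|e_j|\leq3e,\qquad \min\{|e_i|,|e_j|\}\leq C .
\]
In particular $|\lambda_i\lambda_j|\leq C\delta^2+Ce$. Using
$\lambda\lambda_i-1=\lambda e_i-\sin^2\phi$, we obtain
\begin{align*}
 P_{ij}={}&\tau-2(k-1)+m\lambda e-2m\sin^2\phi+(2-\tau)\lambda_i\lambda_j\\
 &+(\lambda_i+\lambda_j)\sum_{l\leq k,\ l\ne i,j}\lambda_l .
\end{align*}
The last term is absent for $k=2$ and nonnegative for $k\geq3$. Therefore
\[
 P_{ij}\geq\tau-2(k-1)-C\delta^2+(c\delta^{-1}-C)e
 \geq\tfrac12(\tau-2k+2)
\]
for small $\delta$. This proves that $\operatorname{BiRic}_\tau>0$.

\smallskip
\textbf{Step 4. The singularity.}
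By \eqref{eq:w}, $w^2\leq\theta^2e^{d}\leq2\theta^2c_o$. Apply
Lemma~\ref{lem:barriers}(i) with $a=0$ and $\eps=2\theta^2\delta^2$. It gives
$\frac{2m}n\sinh(nu(o))\leq2\theta^2\delta^2$, and hence
$u(o)\leq\theta^2\delta^2$.

If $p\in\partial B_{2L+1}$, then $\Omega$ contains the ambient ball of radius
$\operatorname{arsinh}\delta$ about $p$. Comparison with the shrinking sphere
gives
\[
 u(p)\geq\frac1{2n}\log(1+\delta^2)\geq\frac{\delta^2}{4n}>\theta^2\delta^2 .
\]
Lemma~\ref{lem:force} completes the proof.
\end{proof}

\section{Absence of necks}\label{sec:necks}

In this section $k=2$. A singularity of type $2$ does not alone obstruct
surgery, since an earlier surgery might remove the region where it forms. We
show that no surgery can take place in our examples.

\begin{lemma}[Symmetric necks]\label{lem:necks}
Let $\mathcal N_j$ be $\eps_j$-necks of radii $r_j$ in $O(n-1)$-invariant
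embedded hypersurfaces, where $\eps_j\to0$ and $r_j\to0$. If $n=3$, assume that
at some point of $\mathcal N_j\setminus\Hh^2$ the orbit direction is not the
direction of $\lambda_1$. Then, after dilation by $1/r_j$, a subsequence of the
sets $\mathcal N_j\cap\Hh^2$ converges to two parallel segments of length $20$
at distance $2$.
\end{lemma}

\begin{proof}
Off $\Hh^2$, the orbit directions have principal curvature
$\lambda=\langle\nu,\partial_r\rangle\coth r$, with multiplicity at least
$n-2$. On the neck, one principal curvature is $o(r_j^{-1})$ and the others are
$(1+o(1))r_j^{-1}$. So $r_j\lambda\to1$ uniformly if $n\geq4$. For $n=3$ the
same follows from the assumption and the connectedness of
$\mathcal N_j\setminus\Hh^2$, since the hypersurface meets $\Hh^2$
transversally in a curve.

Thus $\tanh r\leq2r_j$ on $\mathcal N_j$, and the dilated copies of $\Hh^2$
subconverge to an affine plane $\Pi$. Let $x\notin\Pi$ be a point of the limit
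cylinder. The normal $\nu(x)$ is orthogonal to the orbit of $x$, and
$\langle\nu,\partial_r\rangle=\operatorname{dist}(x,\Pi)$. Therefore
$x-\nu(x)\in\Pi$. So $\Pi$ contains the axis of the cylinder, and it meets the
cylinder transversally in two opposite generators.
\end{proof}

Let $T$ denote the first singular time. The smooth flow is embedded and
equivariant. Hence for $t<T$ the set $M_t\cap\Hh^2$ consists of the images of
the points of $M_0\cap\Hh^2$.

\begin{proposition}\label{prop:nosurgery}
For $k=2$, the sphere of Proposition~\ref{prop:ellipsoid} does not admit mean
curvature flow with surgery.
\end{proposition}

\begin{proof}
For $t<T$, the set $M_t\cap\Hh^2$ is a single $O(2)$-orbit, that is, a round
circle. A limit of dilated circles lies in a circle or a line, so it cannot
contain two parallel segments. For $n\geq4$, Lemma~\ref{lem:necks} therefore
shows that for small $\eps$ no $M_t$ contains an $\eps$-neck of radius at most
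$\eps$.

For $n=3$ the symmetry group is $O(2)\times O(2)$, and the fixed plane of each
factor meets $M_t$ in one circle. At a point off both planes the two orbit
directions are orthogonal. So the lemma applies to at least one factor, with
the same conclusion.

Finally, $T\leq u(o)<u(p)$ for $p\in\partial B_{L'}$. Hence a ball of fixed
radius $r_0$ about $p$ is enclosed by $M_t$ for all $t<T$. At a point of $M_t$
nearest to $p$ we have $H\leq n\coth r_0$. For small $\eps$, then, nothing can
be cut or discarded before time $T$.
\end{proof}

\begin{proposition}\label{prop:nonecks}
There is $\eps_0(n)>0$ such that, for every $\tau\in J_2$ and $g\geq0$, the
parameters in \eqref{eq:thin} can be chosen so that
Proposition~\ref{prop:thin} holds and no $M_t$ with $t<T$ contains an
$\eps_0$-neck.
\end{proposition}

\begin{proof}
We may assume $n\geq5$. Suppose the assertion is false. Then there are
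$\eps_j\to0$, $\tau_j$ and $g_j$ such that every admissible choice of the
parameters produces an $\eps_j$-neck. Choose $\theta_j\to0$, then $w_j$ and
$D_j$, and finally $\delta_j\to0$. We take $\delta_j$ so small that, after
dilation by $1/\delta_j$ about any point of $\partial D_j$, the curve
$\partial D_j$ converges smoothly to a single line and the hypersurface
converges to the model in Step~1 above. Let the necks have radii $r_j$ and occur
at times $t_j$. By Proposition~\ref{prop:thin},
$t_j\leq\theta_j^2\delta_j^2$.

We first bound $r_j$. The flow stays within distance $\delta_j$ of $\Hh^2$. The
inverse exponential map at the center of the neck is $1$-Lipschitz and sends
$\Hh^2$ into a hyperplane. The standard neck has width at least $2$ in every
direction. Hence $r_j\leq2\delta_j$ for large $j$, and Lemma~\ref{lem:necks}
applies. In particular, the neck contains a point of $M_{t_j}\cap\Hh^2$.

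We now use the pseudolocality theorem of Chen and Yin
\cite[Theorem~1.4]{CY}. For each $\alpha>0$ there is $c_\alpha>0$ with the
following property. If, in a ball of radius $R\leq1$ about $x\in M_0$, the
initial hypersurface of a smooth embedded flow is a graph with sufficiently
small Lipschitz constant, then
\[
 |A|^2\leq\alpha t^{-1}+(c_\alpha R)^{-2}
\]
in the ball of radius $c_\alpha R$ about $x$, for $0<t\leq c_\alpha^2R^2$ in
the interval of smooth existence.

For fixed $\alpha$ this applies at every point of $\partial D_j$, with $R$ a
fixed multiple of $\delta_j$. Since $t_j/\delta_j^2\to0$, for large $j$ it
gives $t|A|^2\leq2\alpha$ in these balls for $0<t\leq t_j$. By integration, a
point starting on $\partial D_j$ moves by at most $C(n)\sqrt{\alpha t_j}$, and
in particular stays in its ball. One such point lies in the neck at time $t_j$,
where $|A|\geq1/r_j$. Thus $t_j\leq2\alpha r_j^2$.

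It follows that $M_{t_j}\cap\Hh^2$ lies within distance $C(n)\alpha r_j$ of
$\partial D_j$ for large $j$. Since $\alpha$ is arbitrary and
$r_j\leq2\delta_j$, its limit after dilation by $1/r_j$ lies in a single line.
This contradicts Lemma~\ref{lem:necks}.
\end{proof}

\section{Topology and proofs of the main theorems}\label{sec:topology}

We use the following theorem of Gromov \cite[\S$\frac12$]{Gr}. Suppose that a
closed connected cooriented hypersurface immersed in $\R^N$ has more than $N/2$
positive principal curvatures at every point. Then it bounds a compact
$N$-manifold immersed in $\R^N$.

\begin{proposition}\label{prop:filling}
Suppose that $\operatorname{BiRic}_\tau\geq0$, and that $n\geq4$ or $X_0$ is
embedded. Then $X_0$ extends to an immersion of an orientable one-handlebody
$\Omega$, and so $M\cong N_g$. If $X_0$ is embedded, $\Omega$ can be taken to
be the enclosed domain.
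\end{proposition}

\begin{proof}
In the Klein model, the hyperbolic and Euclidean second fundamental forms are
positive multiples of each other. By Proposition~\ref{prop:algebra}(ii), the
Euclidean one has at least $n-1$ positive eigenvalues. If $n\geq4$, then
$n-1>(n+1)/2$, and Gromov's theorem provides $\Omega$. In the embedded case we
take the enclosed domain. The normal $\nu$ points out of $\Omega$, since it
does so at a farthest point.

A generic linear function has no critical point in $\Omega$ and restricts to a
Morse function on $M$. Its sublevel sets in $\Omega$ change only at the
boundary critical points where its gradient points inward. At such a point a
handle is attached, whose index is the number of negative principal curvatures.
This number is at most one. Thus $\Omega$ is built from handles of index $0$
and $1$. It is connected and orientable, so it is a ball with $g$ one-handles,
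and its boundary is $N_g$.
\end{proof}

The next lemma is an extrinsic form of the bending construction of Gromov and
Lawson \cite{GL}.

\begin{lemma}\label{lem:realize}
If $\tau<2n-4$, every $N_g$ has an embedding in $\Hh^{n+1}$ with
$\operatorname{BiRic}_\tau>0$.
\end{lemma}

\begin{proof}
It suffices to embed $N_g$ in $\R^{n+1}$ with all $\Phi_{ij}>0$. A small copy in
normal coordinates then has $P_{ij}>0$. On the vector $(a,1,\dots,1)$, the
values of $\Phi_{ij}$ are $n-2+(n-\tau)a$ and $2n-4-\tau+2a$. They are positive
for $-2a_0\leq a\leq1$, for some $a_0>0$.

For a hypersurface of revolution, let $\varrho$ be the distance to the axis and
put $\omega=\langle\nu,\partial_\varrho\rangle$. Its principal curvatures are
$(\omega/\varrho)(a,1,\dots,1)$, where $a=d\log\omega/d\log\varrho$. Near a pole
of the unit sphere, $\omega=\varrho$. Let $a$ decrease from $1$ to $-a_0$ as
$\varrho$ decreases from a small $\varrho_0$ to $\varrho_0/2$, and keep
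$a=-a_0$ afterwards. Then $\omega$ reaches $1$ at a positive radius. Near this
waist, $\varrho$ is a strictly convex function of the height, and
$a=-\varrho\varrho''/(1+\varrho'^2)$. Cutting off $\varrho''$ over a short
interval joins the profile to a half-cylinder, with $-2a_0\leq a\leq0$.

Make the same modification at $2g$ points of the sphere. Join the cylinders in
pairs by tubes about fixed disjoint exterior arcs which leave the sphere along
normal segments. As $\varrho_0\to0$, the bent regions shrink to points, and the
normalized curvature vector of the tubes tends to $(0,1,\dots,1)$. For small
$\varrho_0$ we obtain the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The assumption is that $\tau\notin J_2$. Proposition~\ref{prop:algebra}
gives $A\in\overline{\WW_2}$, and Theorem~\ref{thm:surgery} applies. If
$\tau\geq2n-4$, then $A\in\overline{\WW_1}$ initially, and $A\in\WW_1$ for
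$t>0$ by Theorem~\ref{thm:preserve}. Hence $\lambda_1>0$ and $\Ric_1>0$.
Moreover,
\[
 \Ric_i-\Ric_1=(\lambda_i-\lambda_1)(H-\lambda_i-\lambda_1)\geq0 .
\]
So $M_t$ has positive Ricci curvature. It is locally strictly convex, and
therefore embedded \cite{Al}. It contracts to a round point by
\cite[Theorem~2]{AC}.

(b) Apply Propositions~\ref{prop:thin} and~\ref{prop:nonecks} with $k=2$. The
fundamental group of $N_g$ is free of rank $g$. So for $g\geq2$ the
hypersurface is diffeomorphic to neither $N_0$ nor $N_1$, and it cannot be
discarded.

(c) Proposition~\ref{prop:filling} gives the classification when $n\geq4$ or
$X_0$ is embedded. For $n=3$ the interval $J_2$ is empty, so
Proposition~\ref{prop:algebra} and Theorem~\ref{thm:surgery} apply. The last
assertion is Lemma~\ref{lem:realize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
For $\tau\notin J_k$, combine Propositions~\ref{prop:algebra}
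and~\ref{prop:exclude}. For $\tau\in J_k$, use Proposition~\ref{prop:thin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Each $\WW_k$ is a convex condition by Lemma~\ref{lem:maximal}. The positive
assertions in (a) and (b) are Theorem~\ref{thm:surgery} and
Proposition~\ref{prop:exclude}. If $\KK\not\subset\WW_k$, then $\KK$ contains
some $A_\xi$ by Lemma~\ref{lem:maximal}. Proposition~\ref{prop:ellipsoid} and
Lemma~\ref{lem:force} give a strictly convex hypersurface with $A\in\KK$ and a
singularity of type $k$. For $k=2$, it does not admit mean curvature flow with
surgery by Proposition~\ref{prop:nosurgery}.
\end{proof}

\end{document}
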